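# Exact asymptotics for the $p$-Wasserstein distance of the empirical measures of Markov processes and of underdamped Langevin dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mu_T$ be the empirical measure of an observable of an ergodic Markov process, and let $\mu$ be its limit. We show that the rescaled $p$-transport cost between $\mu_T$ and $\mu$ converges, almost surely and in $L^1$, to a positive constant, which we identify. We assume exponential decay of the variance, a Cheeger inequality for $\mu$ and conditions on the short-time behaviour. Neither symmetry nor ellipticity is needed. For underdamped Langevin dynamics on $\mathbb R^n\times\mathbb R^n$ with $n\ge3$, the cost is asymptotic to $c\,T^{-p/(2n-2)}$ precisely when $0<p<2n-2$. For $n=p=2$ the mean cost has order $(\log T)^4/T$, with an explicit leading term. We obtain analogous results for the position process.

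## 1. Introduction and main results

Time averages of an ergodic process approximate its equilibrium, and the Wasserstein distance is a standard measure of the error. Ideally one would like to know both the order of this error and its leading term.

For $p>0$ and measures $\nu_0,\nu_1$ of equal finite mass on $\mathbb R^d$, put
$$\mathcal T_p(\nu_0,\nu_1):=\inf_\Gamma\int|x-y|^p\,\Gamma(dx,dy),\qquad \mathbb W_p:=\mathcal T_p^{1/\bar p},\qquad \bar p:=\max\{p,1\},$$
where $\Gamma$ runs over all couplings. For a stationary process $X$ in $\mathbb R^d$ with marginal $\mu$, we study $\mathcal T_p(\mu_T,\mu)$, where $\mu_T:=\frac1T\int_0^T\delta_{X_t}\,dt$.

For elliptic diffusions on closed manifolds, the leading term of $\mathbb E\,\mathcal T_2(\mu_T,\mu)$ was found by Wang and Zhu [WZ] for $d\le3$, and by Trevisan, Wang and Zhu [TWZ] for $d=4$. For Brownian motion on a torus with $d\ge5$, Mariani and Trevisan [MT] bounded the upper limit of the rescaled cost by a constant attached to Brownian interlacements.

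Much less is available for degenerate processes. The main example is the underdamped Langevin dynamics with friction $\gamma>0$,
$$dY_t=Z_t\,dt,\qquad dZ_t=-\big(\gamma Z_t+\nabla V(Y_t)\big)\,dt+\sqrt{2\gamma}\,dW_t,\qquad (Y_t,Z_t)\in\mathbb R^n\times\mathbb R^n.\tag{1.1}$$
Upper bounds for (1.1) were proved by Wang [W] and improved by Schilling, Wang, Wu and Zhu [SWWZ]. For $p=2$ and $n\ge2$, the latter obtain $T^{-2/(3n)}$ in the mean and $T^{-1/(2n+2)+o(1)}$ almost surely. The criterion of Pagès and Panloup [PP], which builds on [FG], gives $T^{-1/n}$ in the mean for $n\ge3$.

In this paper we prove a general limit theorem and deduce the exact asymptotics for (1.1). On the scale on which mass is transported, the trajectory looks like a Poisson cloud of paths of a tangent process. We show that the transport cost of this cloud determines the limit.

**Notation.** We write $\nu(f)=\int f\,d\nu$, $I=[0,1]^d$, $\log_+=\max\{\log,0\}$, and $\|\cdot\|_m$ for the norm of $L^m(\mathbb P)$. The relation $A\lesssim B$ means $A\le CB$ for a constant $C$, $A\simeq B$ means $A\lesssim B\lesssim A$, and $A\sim B$ means $A/B\to1$. The marginals of a plan $\Gamma$ are $\Gamma_1,\Gamma_2$. Under $\mathbb P$ the Markov process is stationary; under $\mathbb P^x$ it starts from $x$.

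Let $\Xi$ be a càdlàg Markov process on a Polish space, with semigroup $(P_t)$ and invariant probability measure $\mathfrak m$. Let $X_t=\Phi(\Xi_t)$, where $\Phi$ is continuous with values in $\mathbb R^d$. Fix $\alpha\in(0,2]$. An *$\alpha$-tangent process* is a mixture $S$ of possibly degenerate strictly $\alpha$-stable Lévy processes in $\mathbb R^d$ that a.s. spends finite time in bounded sets. We use the following assumptions.

**(A1)** (Decay of the variance) For some $\lambda>0$, $\operatorname{Var}_{\mathfrak m}(P_tf)\lesssim e^{-2\lambda t}\operatorname{Var}_{\mathfrak m}(f)$ for all $f\in L^2(\mathfrak m)$ and $t\ge0$.

**(A2)** (Equilibrium) The measure $\mu$ has a density $\rho=e^{-U}$, where $U\in C^1$ is bounded below. With $w:=1+U-\inf U$, we have $|\nabla U|\lesssim w^\kappa$ for some $\kappa\ge1$. Cheeger's inequality $\mu(|f-\mu(f)|)\lesssim\mu(|\nabla f|)$ holds.

**(A3)** (Occupation of small cubes) For some $q\ge2$, possibly after increasing $\kappa$, every cube $Q$ of side $r\le1$ satisfies
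$$\mathbb E\Big(\int_0^1\mathbf 1_Q(X_t)\,dt\Big)^q\lesssim\mu(Q)\,r^{\alpha(q-1)}\sup_Qw^\kappa .$$

**(A4)** (Tangent process) For a.e. $x$ there is an $\alpha$-tangent process $S^x$ with the following property. For all $K>0$ and $f\in C_c(\mathbb R^d)$, conditionally on $X_0=x'$,
$$\varepsilon^{-\alpha}\int_0^Kf\Big(\frac{X_t-x'}{\varepsilon}\Big)dt\longrightarrow\int_0^\infty f(S^x_t)\,dt\quad\text{in law as }(x',\varepsilon)\to(x,0).$$

To a tangent process $S$ we associate a stationary random measure $\omega^S$ (Lemma 3.1) by
$$\mathbb E\,e^{-\omega^S(f)}=e^{-\Lambda(f)},\qquad\Lambda(f):=\int f(u)\,\mathbb E\,e^{-\int_0^\infty f(u+S_t)dt}\,du,\qquad 0\le f\in C_c(\mathbb R^d).\tag{1.2}$$
For a Brownian motion $S$, this is the occupation measure of Sznitman's interlacements [Sz]. The transport cost of $\omega^S$ per unit volume is
$$\mathbf c_p(S):=\lim_{L\to\infty}L^{-d}\,\mathbb E\,\mathcal T_p\big(\omega^S|_{LI},\;L^{-d}\omega^S(LI)\,\mathrm{Leb}|_{LI}\big).$$

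**Theorem 1.1.** *Assume (A1)–(A4), $D:=d-\alpha>2$ and $0<p<\min\{q,D\}$. Then $\mathbf c_p(S^x)$ exists in $(0,\infty)$ for a.e. $x$, and*
$$\lim_{T\to\infty}T^{p/D}\,\mathcal T_p(\mu_T,\mu)=\int_{\mathbb R^d}\mathbf c_p(S^x)\,\rho(x)^{1-p/D}\,dx\in(0,\infty)\qquad\text{a.s. and in }L^1(\mathbb P).$$

For (1.1), let $\mu_V=e^{-V}dy$ be a probability measure, and let $\mu=\rho\,dx$ be the product of $\mu_V$ with the standard Gaussian measure. Write $\mu_T$ and $\mu_T^Y$ for the empirical measures of $(Y,Z)$ and of $Y$. Consider two conditions on $V\in C^2(\mathbb R^n)$.

**(V)** $|\nabla^2V|\lesssim1+|\nabla V|$, and $\mu_V$ satisfies Cheeger's inequality.

**(V′)** $\nabla^2V$ is bounded, and $\langle y,\nabla V(y)\rangle\ge c|y|^2-C$ for some $c,C>0$.

Condition (V) follows from (V′), and also from the hypotheses of [SWWZ]; see Section 5.1.

**Theorem 1.2.** *Assume (V). There are constants $\mathbf a_{n,p},\mathbf b_{n,p}\in(0,\infty)$, depending only on $n$ and $p$, such that the following limits hold in $L^1(\mathbb P)$, and $\mathbb P^x$-a.s. for every $x$.*

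*(i) If $n\ge3$ and $0<p<2n-2$, then*
$$\lim_{T\to\infty}(\gamma T)^{\frac p{2n-2}}\,\mathcal T_p(\mu_T,\mu)=\mathbf a_{n,p}\int_{\mathbb R^{2n}}\rho^{\,1-\frac p{2n-2}}\,dx .$$

*(ii) If $n\ge4$ and $0<p<n-1$, then*
$$\lim_{T\to\infty}T^{\frac p{n-1}}\,\mathcal T_p(\mu^Y_T,\mu_V)=\mathbf b_{n,p}\int_{\mathbb R^n}e^{-(1-\frac p{n-1})V}\,dy .$$

*For all larger $p$, the rescaled costs tend to infinity a.s.*

The next theorem treats the critical case $D=2$.

**Theorem 1.3.** *Assume (V′).*

*(i) If $n=2$, then*
$$\mathbb E\,\mathcal T_2(\mu_T,\mu)\sim\frac1{32\pi^2\gamma T}\int_{\mathbb R^4}\big(\log_+(T\rho)\big)^2dx\simeq\frac{(\log T)^4}T .$$

*(ii) If $n=3$, then*
$$\mathbb E\,\mathcal T_2(\mu^Y_T,\mu_V)\sim\frac1{(2\pi)^{3/2}T}\int_{\mathbb R^3}\log_+(Te^{-V})\,dy\simeq\frac{(\log T)^{5/2}}T .$$

We treat $n=1$ only for the harmonic potential, where the order is $(\log\log T)/T$ (Corollary 5.1). We do not have closed formulas for the constants $\mathbf c_p(S)$.

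Several ideas come from random matching. Dyadic decompositions and localization by a sub- and a superadditive functional are taken from [BB, DSS, GT]; see [CGPT] for unbounded samples and [MT] for occupation measures. To obtain a limit, the two functionals must have the same asymptotics. For Poisson points and $p=2$ this was shown in [HGT]. Proposition 3.3 gives the version needed here, for every $p$; its Step 2 follows [HS, HW]. The proof of Theorem 1.3 uses the linearization of [AST, L], with a smoothing length that depends on the density.

Section 2 contains preliminary estimates. We prove Theorem 1.1 in Section 3, and Theorems 1.2 and 1.3 in Section 4. Section 5 gives examples.

## 2. Preliminaries

### 2.1. Consequences of (A1)

If $F$ depends on the path before time $u$ and $G$ on the path after time $u+t$, then (A1) and the Markov property give
$$|\operatorname{Cov}(F,G)|\lesssim e^{-\lambda t}\|F\|_2\|G\|_2.\tag{2.1}$$
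Put $\eta(f):=\int_0^1|f(X_t)|\,dt$. Given $T_0\ge2$, we write $\sup_T$ for the supremum over $T\in[T_0,2T_0)$.

**Lemma 2.1.** *For $m\ge2$ and $f\in L^m(\mu)$,*
$$\big\|\sup_T|(\mu_T-\mu)(f)|\big\|_m\lesssim T_0^{-1/2}\|\eta(f)\|_2+T_0^{1/m-1}\|\eta(f)\|_m.\tag{2.2}$$
*Assume also (A3). If $Q$ has side $r\le1$, $a:=r^\alpha/(T_0\mu(Q))\lesssim1$ and $|f|\le\mathbf 1_Q$, then*
$$\big\|\sup_T|(\mu_T-\mu)(f)|\big\|_q\lesssim\mu(Q)\sqrt a\,\sup_Qw^\kappa.\tag{2.3}$$

*Proof.* By [Sh, Theorem 1.1], a centred stationary sequence $(\zeta_i)$ with exponentially decaying maximal correlations satisfies
$$\Big\|\max_{k\le N}\Big|\sum_{i\le k}\zeta_i\Big|\Big\|_m\lesssim N^{1/2}\|\zeta_1\|_2+N^{1/m}\|\zeta_1\|_m .$$
Apply this to $\zeta_i=\int_{i-1}^if(X_t)\,dt-\mu(f)$. The incomplete last block contributes at most $\mu(|f|)+\max_{i\le N}\int_{i-1}^i|f(X_t)|\,dt$, whose norm is at most $2N^{1/m}\|\eta(f)\|_m$. This proves (2.2).

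Interpolating between (A3) and $\mathbb E\,\eta(\mathbf 1_Q)=\mu(Q)$ gives $\mathbb E\,\eta(\mathbf 1_Q)^2\lesssim\mu(Q)r^\alpha\sup_Qw^\kappa$. Now (2.3) follows from (2.2). ∎

The next lemma will yield almost sure convergence.

**Lemma 2.2.** *(i) Let $T\ge2$, $N=\lfloor\sqrt T\rfloor$ and $A(f)=\frac1T\int_0^{T/N}f(X_t)\,dt$. If $f$ is complex valued with $\operatorname{Re}f\ge0$, then*
$$\big|\mathbb E\,e^{-\mu_T(f)}-(\mathbb E\,e^{-A(f)})^N\big|\lesssim(1+\mu(|f|))\,T^{-1/4}.$$

*(ii) Consider finitely many disjoint cubes $Q$, numbers $|a_Q|\le1$ and functions $0\le f_Q\le\mathbf 1_Q/\mu(Q)$. For a bounded Lipschitz function $\phi$, put $H_\phi(T)=\sum_Qa_Q\mu(Q)\phi(\mu_T(f_Q))$. Then*
$$\mathbb E\sup_T|H_\phi(T)-\mathbb EH_\phi(T)|\lesssim(\|\phi\|_\infty+\operatorname{Lip}\phi)\,T_0^{-1/96}.$$

*Proof.* (i) Cut $[0,T]$ into $N$ equal blocks and delete the last $T^{1/4}$ time units of each. This changes the exponent by at most $\mu(|f|)T^{-1/4}$ in $L^1$, both for the process and for independent copies of the blocks. By (2.1), the expectation for the shortened blocks factorizes up to an error $O(Ne^{-\lambda T^{1/4}})$.

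(ii) Fix $T$ and first take $\phi(v)=e^{i\theta v}$. Apply (i) to $i\theta f_Q$, $-i\theta f_{Q'}$ and their sum. With $A_Q=A(f_Q)$, we obtain
$$\big|\operatorname{Cov}(e^{i\theta\mu_T(f_Q)},e^{i\theta\mu_T(f_{Q'})})\big|\lesssim(1+|\theta|)T^{-1/4}+N\theta^2\big(\mathbb E[A_QA_{Q'}]+\mathbb EA_Q\,\mathbb EA_{Q'}\big).$$
Since $\sum_Q\mu(Q)A_Q\le1/N$, it follows that $\operatorname{Var}H_\phi(T)\lesssim(1+\theta^2)T^{-1/4}$.

Now let $\|\phi\|_\infty+\operatorname{Lip}\phi\le1$ and $B=T^{1/48}$. Extend $\phi|_{[0,B]}$ evenly and periodically. Its Fejér mean of order $\lceil B^3\rceil$ is bounded by $1$ and approximates it within $O(1/B)$. This mean has $O(B^3)$ terms, with coefficients at most $1$ and frequencies $O(B^2)$. As $\mathbb P(\mu_T(f_Q)>B)\le1/B$, we get
$$\mathbb E|H_\phi(T)-\mathbb EH_\phi(T)|\lesssim B^{-1}+B^5T^{-1/8}\lesssim T^{-1/48}.$$
Finally, $|H_\phi(T)-H_\phi(T')|\le2|T-T'|/T_0$, so it suffices to use a net of $\lceil T_0^{1/96}\rceil$ times. ∎

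### 2.2. Upper bounds for $\mathcal T_p$

We use freely that $\mathcal T_p$ is subadditive in the pair of measures. On a bounded set it is also Lipschitz in total variation, by duality.

If two densities satisfy $u_1-u_0=-\operatorname{div}J$ and $s>1$, then the Benamou–Brenier formula [AGS, Theorem 8.3.1] gives
$$\mathbb W_s(u_0,u_1)\le\int_0^1\Big(\int|J|^s\big((1-t)u_0+tu_1\big)^{1-s}dx\Big)^{1/s}dt.\tag{2.4}$$

**Lemma 2.3.** *(i) Let $s>1$, and let $\beta$ be an absolutely continuous finite measure satisfying Cheeger's inequality with constant $c$. If $g\ge0$ and $\beta(g-1)=0$, then $\mathcal T_s(g\beta,\beta)\lesssim c^s\beta(|g-1|^s)$.*

*(ii) Let $s\ge1$, and let $\beta$ have a density that is constant up to a factor $2$ on a cube $Q$ of side $r$. For a finite measure $\nu$, put $\Delta_A=\nu(A)/\beta(A)-1$. With sums over the dyadic children $Q'$ of $Q$,*
$$\mathcal T_s\Big(\sum(1+\Delta_{Q'})\beta|_{Q'},\,(1+\Delta_Q)\beta|_Q\Big)\lesssim r^s\sum\beta(Q')|\Delta_{Q'}|^s .$$

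*Proof.* (i) This follows [L, P]. Cheeger's inequality implies the Poincaré inequality in $L^{s/(s-1)}(\beta)$. By duality, $(g-1)\beta=-\operatorname{div}(v\beta)$ with $\beta(|v|^s)\lesssim c^s\beta(|g-1|^s)$. Apply (2.4), using $1-t+tg\ge1-t$.

(ii) For $s=1$, use the total variation bound. Let $s>1$. If $\Delta_Q\ge-1/2$, apply (i) to $(1+\Delta_Q)\beta|_Q$. Otherwise the cost is $\lesssim r^s\beta(Q)\lesssim r^s\beta(Q)|\Delta_Q|^s$. In each case we conclude by Jensen's inequality. ∎

For a finite measure $\nu$ on $I$, define
$$\mathsf N_p(\nu):=\mathcal T_p\big(\nu,\nu(I)\mathrm{Leb}|_I\big),$$
$$\mathsf B_p(\nu):=\inf\Big\{\int|x-y|^p\,d\Gamma+\int_I\operatorname{dist}(y,\partial I)^p\,(\mathrm{Leb}-\Gamma_2)(dy):\ \Gamma_1\le\nu,\ \Gamma_2\le\mathrm{Leb}|_I\Big\}.$$
Both functionals are $\lesssim1+\nu(I)$. Both are weakly continuous: if $\nu_k\to\nu$, then all but $o(1)$ of the masses of $\nu_k$ and $\nu$ can be coupled within distance $o(1)$, and we can glue plans.

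Let $\mathcal D_i$ be the partition of $I$ into dyadic cubes of side $2^{-i}$. Iterating Lemma 2.3(ii) gives, for $s\ge1$ and $m\ge0$,
$$\mathsf N_s(\nu)^{1/s}\lesssim2^{-m}\nu(I)^{1/s}+\sum_{i=1}^m2^{-i}\Big(\sum_{Q\in\mathcal D_i}|Q|\,\Big|\frac{\nu(Q)}{|Q|}-1\Big|^s\Big)^{1/s}.\tag{2.5}$$

## 3. Proof of Theorem 1.1

### 3.1. The local limit

**Lemma 3.1.** *Formula (1.2) defines a stationary ergodic random measure of intensity one. Its law is invariant under $x\mapsto-x$, and it is not a.s. equal to Lebesgue measure.*

*Proof.* Start independent copies of $(S_t)_{t\le K}$ from the points of a Poisson process of intensity $1/K$. Their total occupation measure is stationary and has intensity one. Its law is invariant under reflection, because $(S_{K-t}-S_K)_{t\le K}$ and $(-S_t)_{t\le K}$ have the same finite-dimensional distributions. We use the identity
$$1-e^{-\int_0^Ka}=\int_0^Ka(t)\,e^{-\int_t^Ka}\,dt.\tag{3.1}$$
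Together with the stationarity of increments, it shows that the Laplace exponent is
$$\frac1K\int_0^K\!\!\int f(u)\,\mathbb E\,e^{-\int_0^tf(u+S_v)dv}\,du\,dt\longrightarrow\Lambda(f)\qquad(K\to\infty).$$
By tightness, $\omega^S$ exists, and it inherits both invariances. Its intensity is one, since $\Lambda(tf)/t\to\int f$ as $t\to0$. It differs from Lebesgue measure, since $\Lambda(f)<\int f$ for $f\ne0$.

Let $\tau(R)$ be the total time that $S$ spends in the ball $B_R$, and let $0\le f,g\in C_c$. By (1.2) and Jensen's inequality, the average over $a\in LI$ of
$$\Lambda(f)+\Lambda(g)-\Lambda\big(f+g(\cdot-a)\big)\ \ge0$$
is $\lesssim\mathbb E[1\wedge L^{-d}\tau(CL)]=\mathbb E[1\wedge L^{\alpha-d}\tau(C)]$, which tends to zero. The functionals $e^{-\omega^S(f)}$ are total in $L^2$, so $\omega^S$ is ergodic. ∎

**Lemma 3.2.** *Let $x$ be as in (A4), let $x_T\to x$, and put $\varepsilon=(T\rho(x))^{-1/D}$. Then the random measures*
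$$\omega^T(f):=\frac1{\rho(x)\varepsilon^d}\int f\Big(\frac{y-x_T}\varepsilon\Big)\mu_T(dy)$$
*converge in law to $\omega=\omega^{S^x}$. Moreover, for every bounded, a.e. continuous $f$ supported in a cube of side $r\ge1$,*
$$\Big\|\omega(f)-\int f\Big\|_q\le A\,\|f\|_\infty\,r^{d-D/2},\qquad\text{where }1\le A\lesssim w(x)^\kappa.\tag{3.2}$$

*Proof.* For $0\le f\in C_c$, put $f_T=\varepsilon^{-\alpha}f((\cdot-x_T)/\varepsilon)$ and $F_{a,b}=\int_a^bf_T(X_t)\,dt$. Then $\omega^T(f)=F_{0,T}$ and $T\mu(f_T)\to\int f$. By (A3), $\mathbb EF_{0,1}^2\lesssim1/T$.

Let $N=\lfloor\sqrt T\rfloor$ and $m=T/N$. By (3.1) and stationarity,
$$N\big(1-\mathbb E\,e^{-F_{0,m}}\big)=\frac1m\int_0^mT\,\mathbb E\big[f_T(X_0)e^{-F_{0,t}}\big]\,dt.\tag{3.3}$$
Fix an integer $K\ge1$. The part $t\le K$ contributes $o(1)$. For $t\ge K$, replacing $F_{0,t}$ by $F_{0,K}$ changes the integrand by at most
$$T\,\mathbb E[f_T(X_0)F_{K,m}]\le T\,\mathbb E[F_{0,1}F_{K,m+1}]\lesssim\frac mT+e^{-\lambda K},$$
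where we used stationarity and (2.1). By (A4) and the substitution $X_0=x_T+\varepsilon u$, we have $T\,\mathbb E[f_T(X_0)e^{-F_{0,K}}]\to\Lambda(f)$.

Letting $K\to\infty$, we see that (3.3) tends to $\Lambda(f)$. Lemma 2.2(i) now gives $\mathbb E\,e^{-\omega^T(f)}\to e^{-\Lambda(f)}$. The bound (3.2) follows from (2.3) and Fatou's lemma. ∎

### 3.2. The constant $\mathbf c_p(S)$

For a locally finite measure $\nu$, let $\nu_L$ be the image of $L^{-d}\nu|_{LI}$ under $x\mapsto x/L$. Put $\theta_y\nu=\nu(\cdot+y)$.

**Proposition 3.3.** *Let $\omega=\omega^S$ satisfy (3.2), with $D>2$ and $q>\bar p$. Then*
$$\lim_{L\to\infty}L^p\,\mathbb E\,\mathsf N_p(\omega_L)=\lim_{L\to\infty}L^p\,\mathbb E\,\mathsf B_p(\omega_L)=\mathbf c_p(S)\in(0,\infty),$$
*and both expressions are $\lesssim A^p$ for all $L\ge1$.*

*Proof.* **Step 1: a priori bounds.** Take $s=\bar p$ and $2^m\simeq L$ in (2.5). The sum of $r^{1-D/2}$ over dyadic $r\ge1$ is finite, so (3.2) gives $L^p\,\mathbb E\,\mathsf N_p(\omega_L)\lesssim A^p$. For $p<1$ we use, here and below, that $\mathbb E\,\mathsf N_p(\nu)\le(\mathbb E\,\nu(I))^{1-p}(\mathbb E\,\mathsf N_1(\nu))^p$.

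Next, take an optimal plan for $\mathsf N_p(\nu)$, dilate its second coordinate by $\nu(I)^{1/d}$, and restrict it to $I\times I$. The result is admissible for $\mathsf B_p(\nu)$, and the uncovered points are within $|\nu(I)-1|$ of $\partial I$. Hence
$$\mathsf B_p(\nu)^{1/\bar p}\le\mathsf N_p(\nu)^{1/\bar p}+C|\nu(I)-1|^{p/\bar p}.$$
Since $L\|\omega_L(I)-1\|_q\le AL^{1-D/2}\to0$, it remains to prove that
$$\limsup_LL^p\,\mathbb E\,\mathsf N_p(\omega_L)\le b:=\liminf_LL^p\,\mathbb E\,\mathsf B_p(\omega_L)\qquad\text{and}\qquad b>0.\tag{3.4}$$

**Step 2: a stationary coupling with symmetric displacement.** Along a sequence realizing $b$, choose minimizers for $\mathsf B_p(\omega_L)$ measurably. Scale them back to plans $\Gamma^L$ on $LI\times LI$, and define
$$\Pi_L(\Psi):=L^{-d}\,\mathbb E\int\Psi(\theta_y\omega,\,x-y)\,\Gamma^L(dx,dy).$$
The first marginal of $\Pi_L$ is dominated by the law of $\omega$, and $\int|u|^p\,d\Pi_L\le b+o(1)$. For every $M>0$, the boundary term in $\mathsf B_p$ gives $1-\Pi_L(1)\le CM/L+(b+o(1))M^{-p}$. Therefore a subsequence converges weakly to a probability measure
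$$\Pi=\mathbb P(d\omega)K(\omega,du)\qquad\text{with}\qquad\int|u|^p\,d\Pi\le b.$$

Let $\Gamma$ be the image of $dy\,K(\theta_y\omega,du)$ under $(y,u)\mapsto(y+u,y)$, so that $\Gamma_2=\mathrm{Leb}$. We claim that $\Gamma_1=\omega$.

Let $F\ge0$ be bounded and continuous, let $0\le f\in C_c$, and put $\Psi(\omega,u)=\int F(\theta_{u-v}\omega)f(v)\,dv$. This function is bounded and continuous, and $\mathbb E[F(\omega)\Gamma_1(f)]=\Pi(\Psi)$ by stationarity. Moreover $\Psi(\theta_y\omega,x-y)=\Psi(\theta_x\omega,0)$, so
$$\Pi_L(\Psi)\le L^{-d}\,\mathbb E\int_{LI}\Psi(\theta_x\omega,0)\,\omega(dx)=\mathbb E[F(\omega)\omega(f)].$$
Thus $\Gamma_1\le\omega$. Both measures have intensity one, which proves the claim. Since $\omega$ is not Lebesgue measure, we also get $b>0$.

Let $\check\omega$ be the reflection of $\omega$. By Lemma 3.1, we may replace $K(\omega,du)$ by $\frac12\big(K(\omega,du)+K(\check\omega,-du)\big)$. Hence we may assume that the law of $u$ under $\Pi$ is symmetric.

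**Step 3: confining the coupling to a cube.** Take $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$, and put $\chi^L=\chi(\cdot/L)$. The plan $\chi^L(x)\Gamma(dx,dy)$ has mean cost at most $bL^d$. It sends $\chi^L\omega$ to the density
$$g(y)=\int\chi^L(y+u)\,K(\theta_y\omega,du).$$
The mean mass of $g$ outside $LI$ is at most $L^d\,\Pi(|u|\ge c_\chi L)=o(L^{d-p})$. We redirect this mass to a multiple of $\mathrm{Leb}|_{LI}$, at mean cost $o(L^d)$. With $\nu:=g\,dy+(1-\chi^L)\omega$, this gives
$$\big(L^p\,\mathbb E\,\mathsf N_p(\omega_L)\big)^{1/\bar p}\le b^{1/\bar p}+o(1)+\big(L^p\,\mathbb E\,\mathsf N_p(\nu_L)\big)^{1/\bar p}.\tag{3.5}$$

Write $\nu-\mathrm{Leb}=(g-\chi^L)\,dy+(1-\chi^L)(\omega-\mathrm{Leb})$. If $p<1$, then
$$\mathbb E|g-\chi^L|(y)\le\int\big(1\wedge C_\chi|u|/L\big)\,d\Pi=o(L^{-p}).$$
As $\mathsf N_p$ is Lipschitz in total variation, we may in this case replace $g$ by $\chi^L$.

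Fix $r_0\in(0,1)$. We bound $L(\mathbb E\,\mathsf N_{\bar p}(\nu_L))^{1/\bar p}$ by (2.5) with $2^{-m}L\simeq r_0$. The first term is $O(r_0)$. By (3.2), the measure $(1-\chi^L)(\omega-\mathrm{Leb})$ contributes at most
$$C_{r_0}A\sum_{i\le m}(2^{-i}L)^{1-D/2}\big(\|1-\chi\|_{L^{\bar p}(I)}+C_\chi2^{-i}\big)\le C'_{r_0}A\,\|1-\chi\|_{L^{\bar p}(I)}+o(1).$$

For $p\ge1$ it remains to consider $g-\chi^L$. Put $\bar u(\omega)=\int u\,K(\omega,du)$. Then $\bar u\in L^p$, and $\mathbb E\,\bar u=0$ by Step 2. Taylor's formula gives
$$L(g-\chi^L)(y)=\nabla\chi(y/L)\cdot\bar u(\theta_y\omega)+R(y),\qquad\sup_y\mathbb E|R(y)|^p\le C_\chi\int|u|^p\Big(1\wedge\frac{|u|}L\Big)^pd\Pi\to0 .$$
The contribution of $g-\chi^L$ at level $i$ is therefore at most $C_\chi2^{-i}$. For fixed $i$ it tends to zero, by the mean ergodic theorem in $L^p$ and the continuity of $\nabla\chi$. So the sum over $i$ is $o(1)$.

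Let $L\to\infty$, then $\chi\uparrow1$, and then $r_0\to0$. The last term in (3.5) vanishes in this limit, which proves (3.4). ∎

### 3.3. Large scales

Cheeger's inequality implies that $\mu$ has an exponential moment. By Hölder's inequality,
$$\int(1+|x|)^mw^m\rho^a\,dx<\infty\qquad\text{for all }a,m>0.\tag{3.6}$$
Fix exponents $s,s',\vartheta$ and $\delta>0$ such that
$$\bar p<s<s'<\min\{q,D\},\qquad s/D<(1-\delta)\vartheta<\vartheta<\min\{1,s/2\}.$$

Let $T_0=2^k$ with $k$ large, and let $T\in[T_0,2T_0)$. Choose a power of two $h\simeq k^{-\kappa-1}$. A *cell* is a dyadic cube of side $h$ that meets $\{\rho\ge T_0^{\delta-1}\}$. By (A2), $U$ oscillates by $O(1/k)$ on the union of a cell and its neighbours, so each of these cubes has mass at least $1/T_0$. There are thus finitely many cells, and the complement $\mathcal O$ of their union satisfies $\mu(\mathcal O)\ge1/T_0$.

For a cell $C$, put $\rho_C=\mu(C)/|C|$. Let $r_C$ be the power of two with $1\le r_C(T_0\rho_C)^{1/D}<2$. For $j\ge0$, subdivide every cell with $2^jr_C\le h$ into dyadic cubes of side $2^jr_C$, and call the resulting family $\mathcal Q_j$. For fixed $j$ and large $k$, it is a partition of $\mathcal O^c$.

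We write $r_Q$ for the side of $Q$, set $\rho_Q=\rho_C$ if $Q\subset C$, and put $\Delta_A=\mu_T(A)/\mu(A)-1$. Define
$$\mu_T^j:=\mu_T|_{\mathcal O}+\sum_{Q\in\mathcal Q_j}(1+\Delta_Q)\,\mu|_Q,\qquad\Sigma_j(T):=\sum_{Q\in\mathcal Q_j}\mu(Q)\,\rho_Q^{-s/D}\,\big|2^{jD/2}\Delta_Q\big|^s .$$
By (2.3) and (3.6), uniformly in $j$, $k$ and $Q\in\mathcal Q_j$,
$$\big\|\sup_T2^{jD/2}|\Delta_Q|\big\|_q\lesssim\sup_Qw^\kappa,\qquad\mathbb E\sup_T\Sigma_j(T)\lesssim1.\tag{3.7}$$

**Lemma 3.4.** *We have $\limsup_{T\to\infty}T^{s/D}\,\mathbb E\,\mathcal T_s(\mu_T,\mu)<\infty$. Almost surely, for every $j$,*
$$\limsup_{T\to\infty}\Sigma_j(T)<\infty,\qquad\limsup_{T\to\infty}T^{1/D}\,\mathbb W_s(\mu_T^j,\mu)\lesssim2^{-j(D-2)/4}.$$

*Proof.* Inside each cell, merge the cubes level by level. Lemma 2.3(ii) gives
$$T^{1/D}\,\mathbb W_s(\mu^j_T,\mu)\lesssim\sum_{i\ge j}2^{-i(D/2-1)}\Sigma_i(T)^{1/s}+T^{1/D}\,\mathbb W_s(\mu_T^*,\mu),\tag{3.8}$$
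where $\mu_T^*=\mu_T|_{\mathcal O}+\sum_C(1+\Delta_C)\mu|_C$.

Send $\mu_T|_{\mathcal O}$ to $(1+\Delta_{\mathcal O})\mu|_{\mathcal O}$ by the product coupling, and then apply Lemma 2.3(i) to $\mu$. If $A$ is a cell or $A=\mathcal O$, then (2.2) and $\eta(\mathbf 1_A)\le1$ give $\|\sup_T|\Delta_A|\|_q\lesssim(T_0\mu(A))^{-1/2}$. Since $\mu_T\le2\mu_{2T_0}$, we obtain from (3.6)
$$\mathbb E\sup_T\mathcal T_s(\mu_T^*,\mu)\lesssim\int_{\mathcal O}|x|^s\,d\mu+\sum_A\mu(A)\big(T_0\mu(A)\big)^{-\vartheta}\lesssim T_0^{-(1-\delta)\vartheta}+(T_0h^d)^{-\vartheta}.$$
Thus the last term in (3.8) tends to zero a.s. and in $L^s$. The first assertion follows from (3.7), (3.8) and the bound $\mathcal T_s(\mu_T,\mu_T^0)\lesssim\sum_{\mathcal Q_0}\mu_T(Q)r_Q^s$.

Let $\epsilon=s(D-2)/4$. For the other assertions it suffices to show that, almost surely,
$$\sup_T\Sigma_j(T)\le C\,2^{\epsilon j}\qquad\text{for all large }k\text{ and all }j.\tag{3.9}$$
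For the indices with $2^{\epsilon j}\ge k^2$, this follows from (3.7), Markov's inequality and the Borel–Cantelli lemma.

There are $O(\log k)$ other indices. For these, define $\Sigma_j'$ by truncating both factors $\rho_Q^{-s/D}$ and $|2^{jD/2}\Delta_Q|^s$ at the level $B=k^{2s/(s'-s)}$. Using the exponent $s'$ in (3.6) and (3.7), we get
$$\mathbb E\sup_T(\Sigma_j-\Sigma'_j)\lesssim B^{1-s'/s}=k^{-2}.$$
By Lemma 2.2(ii), $\mathbb E\sup_T|\Sigma_j'-\mathbb E\Sigma_j'|\lesssim k^C2^{-k/96}$. Both bounds are summable over these $j$ and over $k$, and $\mathbb E\Sigma_j'\lesssim1$. This proves (3.9). ∎

### 3.4. Small scales and conclusion

For $Q\in\mathcal Q_j$, let $\nu^Q$ be the image of $\mu_T|_Q/\mu(Q)$ under the homothety from $Q$ onto $I$. For $F\in\{\mathsf B_p,\mathsf N_p\}$, put
$$\mathcal F_j^F(T):=\sum_{Q\in\mathcal Q_j}\mu(Q)\,(T^{1/D}r_Q)^p\,F(\nu^Q).$$
Let $\mathbf C$ denote the integral in Theorem 1.1.

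**The mean.** For $x\notin\mathcal O$, let $Q(x)\in\mathcal Q_j$ contain $x$, and put $L=r_{Q(x)}(T\rho(x))^{1/D}\in[2^{j-1},2^{j+2}]$. Then
$$\mathbb E\,\mathcal F_j^F(T)=\int_{\mathcal O^c}\rho(x)^{1-p/D}\,L^p\,\mathbb EF(\nu^{Q(x)})\,dx .$$
Along any sequence on which $L\to L_*$, Lemma 3.2 shows that $\nu^{Q(x)}\to(\omega^{S^x})_{L_*}$ in law. The means of $F$ converge too, by (3.7).

For fixed $j$, the integrand is at most $C_j\rho^{1-p/D}$. By Proposition 3.3, its limit points are $\lesssim w^{\kappa p}\rho^{1-p/D}$ uniformly in $j\ge1$, and they tend to $\mathbf c_p(S^x)\rho^{1-p/D}$ as $j\to\infty$. This function is therefore measurable, and $0<\mathbf C<\infty$ by (3.6). Fatou's lemma and dominated convergence give
$$\lim_{j\to\infty}\limsup_{T\to\infty}\big|\mathbb E\,\mathcal F_j^F(T)-\mathbf C\big|=0.\tag{3.10}$$

**The fluctuations.** Fix $j$ and $\theta>0$. By the Stone–Weierstrass theorem, the functions $\nu\mapsto e^{-\nu(f)}$ with $0<f\in C(I)$ span a dense subspace of the weakly continuous functions that vanish as $\nu(I)\to\infty$. Since $F\lesssim1+\nu(I)$ and $s>1$, some $\tilde F$ in this span satisfies
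$$|F(\nu)-\tilde F(\nu)|\le\theta\,\big(1+|\nu(I)-1|^s\big)\qquad\text{for all }\nu .$$
Replacing $F$ by $\tilde F$ changes $\mathcal F_j^F$ by at most $C_j\theta(1+\Sigma_j)$. As $\tilde F$ is bounded, truncating the weights $(T_0^{1/D}r_Q)^p$ at $k$ causes a further deterministic error $o(1)$. Lemma 2.2(ii) applies to the resulting sum. By the Borel–Cantelli lemma and Lemma 3.4, letting $\theta\to0$ yields
$$\mathcal F_j^F(T)-\mathbb E\,\mathcal F_j^F(T)\to0\quad\text{a.s.}\tag{3.11}$$

**Conclusion.** On each $Q\in\mathcal Q_j$, the density $\rho$ is constant up to a factor $1+O(1/k)$. Restrict an optimal coupling of $\mu_T$ and $\mu$ to the sets $Q\times Q$, and note that $|x-y|\ge\operatorname{dist}(y,\partial Q)$ if $y\in Q$ and $x\notin Q$. This gives
$$T^{p/D}\,\mathcal T_p(\mu_T,\mu)\ge\mathcal F_j^{\mathsf B_p}(T)-C_j/k .$$
Transporting within each cube gives
$$T^{p/D}\,\mathcal T_p(\mu_T,\mu_T^j)\le\mathcal F_j^{\mathsf N_p}(T)+C_j(1+\Sigma_j(T))/k .$$
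Also, $\mathcal T_p(\mu_T^j,\mu)\le\mathbb W_s(\mu_T^j,\mu)^p$. Combine these bounds with the triangle inequality, (3.10), (3.11) and Lemma 3.4. Letting $T\to\infty$ and then $j\to\infty$ proves almost sure convergence to $\mathbf C$.

By Lemma 3.4, the rescaled cost is bounded in $L^{s/p}$ for large $T$. Hence it also converges in $L^1$. ∎

## 4. Proofs of Theorems 1.2 and 1.3

In this section $\Xi=(Y,Z)$ solves (1.1), and $X$ is either $(Y,Z)$ or $Y$.

### 4.1. Proof of Theorem 1.2

Assumption (A1) holds whenever $|\nabla^2V|\lesssim1+|\nabla V|$ and $\mu_V$ satisfies a Poincaré inequality; see [V, Theorems 35 and A.8], and also [CLW]. The case of general $\gamma$ reduces to $\gamma=1$ by passing to $(\gamma Y_{t/\gamma},Z_{t/\gamma})$.

By Gronwall's lemma, there is $c>0$ such that $\nabla V$ differs from $\nabla V(y)$ by at most $\frac18(1+|\nabla V(y)|)$ on $B_{2c}(y)$. Moving in the direction $-\nabla V(y)$, we find a ball of radius $c/2$ on which $V\le V(y)-\frac c4|\nabla V(y)|+C$. Since $\int e^{-V}=1$, it follows that $V$ is bounded below and $|\nabla V|\lesssim1+V-\inf V$. Cheeger's inequality passes to products, so (A2) holds for both choices of $X$.

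Put $w(y,z)=1+V(y)-\inf V+|z|^2/2$ and $b(y,z)=-\gamma z-\nabla V(y)$. Then $|b|\lesssim w$, and the generator satisfies $\mathcal Lw^m\le C_mw^m$ for every $m\ge1$. Hence
$$\mathbb P^x\Big(\sup_{t\le K}|b(\Xi_t)|>B\Big)\le C_{m,K}\,w(x)^mB^{-m}.\tag{4.1}$$

**Lemma 4.1.** *For $0<a<n$ and $K>0$ there is $m$ such that, for $0<t\le K$ and $r>0$,*
$$\mathbb P^{(y,z)}(|Z_t-z|\le r)\lesssim w(y,z)^m\Big(\frac r{\sqrt t}\Big)^a,\qquad\mathbb P\big(|Y_t-y|\le r\,\big|\,Y_0=y\big)\lesssim w(y,0)^m\Big(\frac rt\Big)^a .$$

*Proof.* Let $\theta$ be $r/\sqrt t$ or $r/t$, respectively. We may assume $\theta<1$. Put $B=\theta^{-\epsilon}$, and replace the drift of $Z$ by the adapted process $b(\Xi_u)\mathbf 1_{\{|b(\Xi_u)|\le B\}}$. By (4.1), this changes the probability by $O(w^m\theta^{\epsilon m})$.

Let $\tau=\min\{t,B^{-2}\}$, and remove the drift on $[t-\tau,t]$ by Girsanov's theorem. Every moment of the density is bounded by a constant. Under the new measure, and given the past at time $t-\tau$, the variables $Z_t$ and $Y_t$ are Gaussian with coordinate variances $2\gamma\tau$ and $2\gamma\tau^3/3$. If $\tau=t$, we use instead that $Y_t-y$ is the sum of the Gaussian vector $tZ_0$ and an independent term.

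In all cases the new probability is $\lesssim(B^3\theta)^n$. By Hölder's inequality, the original one is $\lesssim(B^3\theta)^{n(1-\epsilon)}+w^m\theta^{\epsilon m}$. Choose $\epsilon$ small and then $m$ large. ∎

**Part (i).** Lemma 4.1 with $a=5/2$ gives $\mathbb E^x\eta(\mathbf 1_Q)\lesssim w(x)^mr^2$ for $x$ in a cube $Q$ of side $r$. By the Markov property, for every integer $q\ge2$,
$$\mathbb E\,\eta(\mathbf 1_Q)^q\le q!\,\mu(Q)\Big(\sup_{x\in Q}\mathbb E^x\eta(\mathbf 1_Q)\Big)^{q-1}.\tag{4.2}$$
So (A3) holds with $\alpha=2$ and arbitrarily large $q$.

Under $\mathbb P^{x'}$, the process $\varepsilon^{-1}(X_{\varepsilon^2t}-x')$ converges in law, locally uniformly in $t$, to $S_t=(0,\sqrt{2\gamma}\,W_t)$. By Lemma 4.1, the times $t\ge M\varepsilon^2$ contribute $O(M^{-1/4})$ to the mean of the integral in (A4). This proves (A4), and Theorem 1.1 applies with $D=2n-2$.

By (1.2) and self-similarity, replacing $S_t$ by $S_{\gamma t}$ contracts $\omega^S$ by the factor $\gamma^{1/D}$ while keeping its intensity. Thus $\mathbf c_p(S)=\gamma^{-p/D}\mathbf a_{n,p}$, where $\mathbf a_{n,p}:=\mathbf c_p((0,\sqrt2\,W))$.

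**Part (ii).** Let $2\le q<n+1$, and put $\zeta=\int_0^1\mathbf 1_{\{|Y_t-Y_0|\le\sqrt n\,r\}}\,dt$. Then
$$\mathbb E\,\eta(\mathbf 1_Q)^q\le q\,\mathbb E\big[\mathbf 1_Q(Y_0)\,\zeta^{q-1}\big],\qquad\zeta^{q-1}\le(q-1)\int_0^1t^{q-2}\,\mathbf 1_{\{|Y_t-Y_0|\le\sqrt n\,r\}}\,dt.\tag{4.3}$$
Lemma 4.1 with $a\in(q-1,n)$ gives (A3) with $\alpha=1$.

Given $Y_0$, the process $\varepsilon^{-1}(Y_{\varepsilon t}-Y_0)$ converges to $S_t=tZ_0$. This is a mixture of linear motions, so $\omega^S$ is a weighted Poisson line process. The times $t\ge M\varepsilon$ contribute $O(1/M)$, by Lemma 4.1 with $a=2$. Hence (A4) holds, and Theorem 1.1 applies with $D=n-1$ and $\mathbf b_{n,p}:=\mathbf c_p(S)$.

**Starting points and large $p$.** By Girsanov's theorem, the law of $\Xi_1$ under $\mathbb P^x$ is absolutely continuous. The almost sure limits therefore hold under $\mathbb P^x$ for the empirical measure $\mu_{[1,T]}$ of the interval $[1,T]$. They carry over to $\mu_T$, because
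$$\mathcal T_p(\mu_T,\mu_{[1,T]})\le T^{-1}\mathcal T_p(\mu_1,\mu_{[1,T]})=O(1/T)\quad\text{a.s.}$$
If $p\ge D>p'\ge1$, then $\mathbb W_p\ge\mathbb W_{p'}$ and $\mathbf c_{p'}^{1/p'}\ge\mathbf c_1>0$. Since $\int\rho^{1-p'/D}\to\infty$ as $p'\uparrow D$, the last assertion follows. ∎

### 4.2. Proof of Theorem 1.3

We treat both parts together, with the following conventions.

| Part | $X$ | $d$ | $\sigma$ | $a_*$ |
|---|---|---|---|---|
| (i) | $(Y,Z)$ | $4$ | $1$ | $1/(4\gamma)$ |
| (ii) | $Y$ | $3$ | $0$ | $\sqrt{2/\pi}$ |

Here $\mu=\rho\,dx$ and $\mu_T$ refer to $X$. Put $\ell=\log T$. The claim is that $\mathbb E\,\mathcal T_2(\mu_T,\mu)\sim M_T$, where
$$M_T:=\frac{a_*}{2^{\sigma}(1+\sigma)|\mathbb S^{d-1}|\,T}\int\big(\log_+(T\rho)\big)^{1+\sigma}dx .$$
By (V′), we have $c|x|^2-C\le U(x)\le C(1+|x|^2)$, so $M_T\simeq\ell^{d/2+1+\sigma}/T$.

Set $h=\ell^{-5/8}$, $H=\ell^{-9/16}$ and $\varepsilon(x)=(T\rho(x))^{-1/2}$. Let $\Omega$ be the union of the cubes of a grid of side $H$ that meet $\{T\rho\ge\ell^{20}\}$. Let $\mathbb B$ be a centred ball of radius $C\sqrt\ell$ that contains the unit neighbourhood of $\Omega$ and satisfies $\int_{\mathbb B^c}(1+|x|^2)\,d\mu\le T^{-2}$. On $2\mathbb B$, the density $\rho$ varies by a factor $1+o(1)$ over distances $O(H)$.

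Define
$$\mathcal G_x(r):=\int_0^{\ell/\lambda}\mathbb P\big(|X_t-x|\le r\,\big|\,X_0=x\big)\,dt .$$

**Lemma 4.2.** *For all $x$ and $T^{-1}\le r\le2h$, we have $\mathcal G_x(r)\lesssim r^{d-2}\ell^\sigma$. For fixed $\delta\in(0,1)$,*
$$\mathcal G_x(r)\sim a_*r^{d-2}\big(\log(1/r)\big)^\sigma$$
*uniformly for $T^{-1}\le r\le T^{-\delta}$ and $x\in\mathbb B$, where in part (i) we require $x=(y,z)$ with $|z|\ge1$.*

*Proof.* The drift is Lipschitz, so the Gaussian upper bound [DM, Theorem 1.1] applies. It shows that, uniformly in the starting point, the densities of $Z_t$, $Y_t$ and $(Y_t,Z_t)$ are bounded by constant multiples of $(t\wedge1)^{-n/2}$, $(t\wedge1)^{-3n/2}$ and $(t\wedge1)^{-2n}$, respectively.

(i) These bounds give $\mathcal G_x(r)\lesssim\int_0^1(1\wedge r^2/t)\,dt+\ell r^4\lesssim r^2\ell$. For $r\le T^{-\delta}$, they also show that the times $t\ge r^{2/3}$ contribute $O(r^2)$, and the times $t\in[r/\ell,2r]$ contribute $O(r^2\log\ell)$.

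The drift is $O(\sqrt\ell)$ near $x$. Hence, outside an event of probability $O(r^2)$, the process stays within distance $1/2$ of $x$ up to time $r^{2/3}$. In that case $|Y_t-y|\ge t/2>r$ for $2r<t\le r^{2/3}$, while $X_t-x=(0,\sqrt{2\gamma}\,W_t)+o(r)$ for $t\le r/\ell$. Therefore
$$\mathcal G_x(r)\sim\int_0^{r/\ell}\big(1-e^{-r^2/(4\gamma t)}\big)\,dt\sim\frac{r^2}{4\gamma}\log\frac1r .$$

(ii) Fix the noise and $Y_0=y$. By Gronwall's lemma, the map $Z_0\mapsto Y_t-tZ_0$ has Lipschitz constant at most $t/2$ for small $t$. Using this for small $t$ and the density bound otherwise, we get
$$\mathbb P\big(|Y_t-y|\le r\,\big|\,Y_0=y\big)\lesssim\big(r/(t\wedge1)\big)^3\qquad(t>0).\tag{4.4}$$
Thus $\mathcal G_y(r)\lesssim r+\ell r^3\lesssim r$. For $r\le T^{-\delta}$, the times $t\ge Mr$ contribute $O(r/M^2)+o(r)$. For $t\le Mr$ we have $Y_t-y=tZ_0+o(r)$ in probability. Hence $\mathcal G_y(r)\sim r\,\mathbb E|Z_0|^{-1}=a_*r$. ∎

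Let $y\in2\mathbb B$ and $\eta_r=\eta(\mathbf 1_{B_r(y)})$. The stationary processes $(Y_t,Z_t)$ and $(Y_{-t},-Z_{-t})$ have the same law, so Lemma 4.2 also applies backwards in time. Together with (4.2)–(4.4), this gives, for $T^{-1}\le r\le r'\le h$,
$$\mathbb E[\eta_r\eta_{r'}]\lesssim\rho(y)\,r^d(r')^{d-2}\ell^\sigma,\qquad\mathbb E\,\eta_r^3\lesssim\rho(y)\,r^d(r^{d-2}\ell^\sigma)^2.\tag{4.5}$$
Summing over dyadic radii and applying (2.2), we obtain
$$\|(\mu_T-\mu)(f)\|_2^2\lesssim\frac{\rho(y)\ell^\sigma}T\times\begin{cases}r^{2d-2}&\text{if }|f|\le\mathbf 1_{B_r(y)},\\ \log(2h/r)&\text{if }|f|\le(r+|\cdot-y|)^{1-d}\,\mathbf 1_{B_h(y)}.\end{cases}\tag{4.6}$$

Let $G(v)=|v|^{2-d}/((d-2)|\mathbb S^{d-1}|)$ be the Newton kernel.

**Lemma 4.3.** *For $y\in\Omega$, let $k(y,\cdot)$ be a vector field such that*
$$|k(y,x)|\lesssim(\varepsilon(y)+|x-y|)^{1-d}\,\mathbf 1_{\{|x-y|\le h\}},$$
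$$k(y,x)=\nabla G(y-x)+O(h^{1-d})\qquad\text{if }\ell^4\varepsilon(y)\le|x-y|\le h.$$
*Then $J(y):=(\mu_T-\mu)(k(y,\cdot))$ satisfies*
$$\|J(y)\|_3^2\lesssim\frac{\rho(y)\,\ell^{1+\sigma}}T,\qquad\mathbb E\int_\Omega\frac{|J|^2}\rho\,dy\sim M_T .$$

*Proof.* Let $f=k(y,\cdot)$. By (4.5), $\mathbb E\,\eta(f)^3\lesssim\rho(y)\ell^{2\sigma}/\varepsilon(y)$ and $\mathbb E\,\eta(f)^2\lesssim\rho(y)\ell^{1+\sigma}$. The first bound follows from (2.2).

For the second assertion, start from
$$T\,\mathbb E|J(y)|^2=2\int_0^T(1-t/T)\operatorname{Cov}\big(f(X_0),f(X_t)\big)\,dt.$$
Since $\mu(|f|^2)\lesssim T\rho(y)$, the times $t>\ell/\lambda$ contribute $O(\rho(y))$ by (2.1). Also $\ell\,|\mu(f)|^2\lesssim\ell h^2\rho(y)^2\lesssim\rho(y)$. Hence
$$T\,\mathbb E\int_\Omega\frac{|J|^2}\rho=2\int dx\int_0^{\ell/\lambda}\Big(1-\frac tT\Big)\mathbb E\big[\mathcal K(x,X_t)\,\big|\,X_0=x\big]\,dt+O(\ell^{d/2}),$$
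where
$$\mathcal K(x,x')=\int_\Omega\frac{\rho(x)}{\rho(y)}\,k(y,x)\cdot k(y,x')\,dy.$$

This kernel vanishes unless $\operatorname{dist}(x,\Omega)\le h$, and
$$|\mathcal K(x,x')|\lesssim(\varepsilon(x)+|x-x'|)^{2-d}\,\mathbf 1_{\{|x-x'|\le2h\}} .$$
By Lemma 4.2, the range $|X_t-x|\le\varepsilon(x)$ contributes $O(\ell^\sigma)$ to the inner integral, and so does each further dyadic range. We may therefore restrict to $\ell^5\varepsilon(x)\le|X_t-x|\le T^{-\delta}$, with an error $O(\delta\ell^{1+\sigma})$.

In this range, $\mathcal K(x,x')\sim G(x-x')$. Indeed, $\int\nabla G(y-x)\cdot\nabla G(y-x')\,dy=G(x-x')$, and the cut-offs cause errors $O(\ell^4\varepsilon(x)|x-x'|^{1-d}+h^{2-d})$.

In part (i) we may also discard the set $\{|z|<1\}\cap\mathbb B$, which has volume $o(\ell^{d/2})$. For the remaining $x$, integration by parts and Lemma 4.2 show that the inner integral equals
$$\int\mathbf 1_{\{\ell^5\varepsilon(x)\le r\le T^{-\delta}\}}\frac{\mathcal G_x(r)\,dr}{|\mathbb S^{d-1}|\,r^{d-1}}+O(\delta\ell^{1+\sigma})=\frac{a_*\big(\frac12\log_+(T\rho(x))\big)^{1+\sigma}}{(1+\sigma)|\mathbb S^{d-1}|}+O(\delta\ell^{1+\sigma}).$$
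Integrate over $x\in\mathbb B$ and let $\delta\to0$. ∎

Choose a smooth radial probability density $\varphi$, supported in the unit ball, with $\hat\varphi\ge0$. For $r\le h$, put $\varphi_r=r^{-d}\varphi(\cdot/r)$ and $K_r=G*(\varphi_r-\varphi_h)$. By Newton's theorem, $K_r$ vanishes outside $B_h$, and
$$|K_r(v)|\lesssim(r+|v|)^{2-d},\qquad|\nabla K_r(v)|\lesssim(r+|v|)^{1-d}.$$
Moreover $\nabla K_r=\nabla G+O(h^{1-d})$ on $B_h\setminus B_r$.

**Upper bound.** Let $r(x)=\min\{h,\ell^{\sigma/2+1/4}\varepsilon(x)\}$. Consider the Markov kernel that sends $x\in\mathbb B$ to $\varphi_{r(x)}(\cdot-x)$ and sends $x\notin\mathbb B$ to $\mu$. Let $u_0$ and $u_1$ be the images of $\mu$ and $\mu_T$. Then
$$\mathcal T_2(\mu,u_0)+\mathbb E\,\mathcal T_2(\mu_T,u_1)\lesssim\int_{\mathbb B}r^2\,d\mu+T^{-2}=o(M_T).\tag{4.7}$$
On $\Omega$ we have $u_0\sim\rho$, and (4.6) gives $\mathbb E|u_1-u_0|^2\lesssim\rho^2\ell^{-1/2}$.

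Write $u_1-u_0=-\operatorname{div}J_1+g+(\mu_T-\mu)(\mathbb B^c)\,\rho$, where
$$J_1(y)=\int_{\mathbb B}\nabla K_{r(x)}(y-x)\,(\mu_T-\mu)(dx),\qquad g=\varphi_h*\big(\mathbf 1_{\mathbb B}(\mu_T-\mu)\big).$$
Both vanish outside $2\mathbb B$. Lemma 4.3 applies to $J_1$ on $\Omega$. Outside $\Omega$, we use (4.6) with $r\simeq\ell^{-10}$ to get $\mathbb E\int_{\Omega^c}|J_1|^2/\rho=o(M_T)$.

To treat $g$, combine the identity $\mu\big(f^2(\langle x,\nabla U\rangle-d)\big)=2\mu(f\langle x,\nabla f\rangle)$ with (V′) and the Poincaré inequality. This gives $\mu((1+|x|^2)f^2)\lesssim\mu(|\nabla f|^2)$ whenever $\mu(f)=0$. By duality, $g+(\mu_T-\mu)(\mathbb B^c)\rho=-\operatorname{div}J_2$, where
$$\mathbb E\int\frac{|J_2|^2}\rho\lesssim\int\frac{\mathbb E\,g(y)^2}{(1+|y|^2)\rho(y)}\,dy\lesssim\frac{\ell^\sigma}{Th^2}\int_{2\mathbb B}\frac{dy}{1+|y|^2}\lesssim\frac{\ell^{d/2+\sigma+1/4}}T=o(M_T).$$

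Fix $\theta\in(0,1)$, and put $u_i'=(1-\theta)u_i+\theta\rho$. By convexity and (2.4),
$$(1-\sqrt\theta)\,\mathbb W_2(u_1,\mu)\le\Big(\int\frac{|J_1+J_2|^2}{\min\{u_0',u_1'\}}\Big)^{1/2}+\mathbb W_2(u_0,\mu).$$
The ratio $\rho/\min\{u_0',u_1'\}$ is at most $1/\theta$. It tends to $1$ in probability at each point of $\Omega$, uniformly in the point. By Hölder's inequality and Lemma 4.3, the mean of the integral is $(1+o(1))M_T$. Using (4.7) and letting $\theta\to0$, we get $\mathbb E\,\mathcal T_2(\mu_T,\mu)\le(1+o(1))M_T$.

**Lower bound.** For a grid cube $Q\subset\Omega$, put
$$\rho_Q=\sup_Q\rho,\qquad r_Q=\ell^3(T\rho_Q)^{-1/2},\qquad\lambda_Q=\ell^2(\rho_Q/T)^{1/2},\qquad\psi_Q=K_{r_Q}*(\mu_T-\mu).$$
Lemma 4.3 applies to the field that equals $\nabla\psi_Q$ on each $Q$. By (4.6), we also have $\mathbb E\,\psi_Q^2\lesssim h^2\rho_Q\ell^\sigma/T$ on $Q$.

Lipschitz truncation [FJM, Proposition A.1] provides a function $v_Q$ on $Q$, which we take to have mean zero, with
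$$\|\nabla v_Q\|_\infty\lesssim\lambda_Q,\qquad\int_Q|\nabla(v_Q-\psi_Q)|^2\lesssim\int_{Q\cap\{|\nabla\psi_Q|>\lambda_Q\}}|\nabla\psi_Q|^2\le\lambda_Q^{-1}\int_Q|\nabla\psi_Q|^3 .$$
Fix $\chi\in C_c^\infty((0,1)^d)$ with $0\le\chi\le1$, and let $\chi_Q$ be its rescaling to $Q$. Put $u_Q=\chi_Qv_Q$ and
$$e_Q:=\nabla u_Q-\nabla\psi_Q=\chi_Q\nabla(v_Q-\psi_Q)-(1-\chi_Q)\nabla\psi_Q+v_Q\nabla\chi_Q .$$
The Poincaré inequality gives $\int_Qv_Q^2\lesssim H^2\int_Q|\nabla(v_Q-\psi_Q)|^2+\int_Q\psi_Q^2$. With the first bound of Lemma 4.3, we conclude that
$$\mathbb E\sum_Q\rho_Q^{-1}\int_Q|e_Q|^2\le\big(C\|1-\chi\|_{L^2(I)}^2+o(1)\big)M_T.\tag{4.8}$$

Now let $\phi=\sum_Q\rho_Q^{-1}(\varphi_{r_Q}-\varphi_h)*u_Q$. Since $h/H\to0$, each summand is supported in its own cube. Hence
$$\|\nabla^2\phi\|_\infty\le C_\chi\max_Q\frac{\lambda_Q}{\rho_Qr_Q}=\frac{C_\chi}\ell .$$
As $-\Delta K_r=\varphi_r-\varphi_h$ and $|\hat\varphi_r-\hat\varphi_h|\le1$, we have
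$$(\mu_T-\mu)(\phi)=\sum_Q\rho_Q^{-1}\int\nabla u_Q\cdot\nabla\psi_Q,\qquad\mu(|\nabla\phi|^2)\le\sum_Q\rho_Q^{-1}\int|\nabla u_Q|^2 .$$
Taylor's formula gives $2(\phi(x)-\phi(y))\le|\nabla\phi(y)|^2+(1+C_\chi/\ell)|x-y|^2$. Integrating this against an optimal coupling yields
$$(1+C_\chi/\ell)\,\mathcal T_2(\mu_T,\mu)\ge\sum_Q\rho_Q^{-1}\int_Q\big(|\nabla\psi_Q|^2-|e_Q|^2\big).$$
Take expectations, use Lemma 4.3 and (4.8), and let $\chi\uparrow1$. This gives $\mathbb E\,\mathcal T_2(\mu_T,\mu)\ge(1-o(1))M_T$. ∎

## 5. Examples

### 5.1. Confining potentials

Suppose that $\mu_V$ is a probability measure, $|\nabla^2V|\lesssim1+|\nabla V|$, and $|\nabla V|\to\infty$ at infinity. Then (V) holds. Indeed, the field $v=\nabla V/\sqrt{1+|\nabla V|^2}$ has bounded divergence, and integration by parts gives
$$\mu_V\big(|f|\,(\langle v,\nabla V\rangle-\operatorname{div}v)\big)\le\mu_V(|\nabla f|).$$
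Hence $\mu_V(|f|)\le\mu_V(|\nabla f|)+C\mu_V(|f|\mathbf 1_B)$ for some ball $B$. Subtracting from $f$ its mean over $B$ yields Cheeger's inequality. In particular, (V′) implies (V).

In [SWWZ, Section 5.2], the hypotheses include the same Hessian bound and the compactness of the embedding $H^1(\mu_V)\hookrightarrow L^2(\mu_V)$. These force $|\nabla V|\to\infty$. Otherwise $V$ would have uniformly bounded oscillation on infinitely many disjoint balls of equal radius, and normalized bump functions on these balls would contradict compactness.

Theorem 1.2 therefore covers all the potentials considered there, for instance $V=\psi+(1+c|y|^2)^\theta$ with $\psi\in C_b^2$, $c>0$ and $\theta>1/2$. For $p=2$ and $n\ge3$, it replaces the upper bounds quoted in Section 1 by
$$\mathcal T_2(\mu_T,\mu)\sim\mathbf a_{n,2}\,(\gamma T)^{-\frac1{n-1}}\int\rho^{\frac{n-2}{n-1}}\,dx\qquad\text{a.s. and in the mean.}$$
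For the position process, Theorems 1.2(ii) and 1.3(ii) show that the leading term does not depend on the friction.

### 5.2. The harmonic potential

For a Gaussian equilibrium we obtain the leading term in every dimension. Let $\lambda_\pm=\frac12(\gamma\pm\sqrt{\gamma^2-4})$ and
$$\Theta_\gamma:=2\int_0^1\frac{dt}{t\lambda_++(1-t)\lambda_-},\qquad\text{so that}\quad\Theta_1=\frac{4\pi}{3\sqrt3}.$$

**Corollary 5.1.** *If $\mu_V$ is the standard Gaussian measure, then*
$$\mathbb E\,\mathcal T_2(\mu_T,\mu)\sim\begin{cases}\Theta_\gamma\,\dfrac{\log\log T}T&\text{if }n=1,\\[8pt]\dfrac{(\log T)^4}{96\,\gamma T}&\text{if }n=2,\\[8pt]\mathbf a_{n,2}\,(2\pi)^{\frac n{n-1}}\Big(\dfrac{n-1}{n-2}\Big)^n(\gamma T)^{-\frac1{n-1}}&\text{if }n\ge3.\end{cases}$$

*Proof.* For $n\ge2$, evaluate the integrals in Theorems 1.2(i) and 1.3(i). Let $n=1$ and $\ell=\log T$. We identify a function $g$ with the measure $g\mu$, and use the Hilbert seminorm
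$$\|\nu\|_{-1}=\sup\{\nu(f):\ f\in C_c^\infty+\mathbb R,\ \mu(f)=0,\ \mu(|\nabla f|^2)\le1\}.$$
The Poincaré inequality gives $\|g\|_{-1}^2\le\mu(g^2)$.

The semigroup preserves the $k$-th Hermite chaos $\mathcal H_k$, and its trace there is $\sum_{j=0}^ke^{-t(j\lambda_++(k-j)\lambda_-)}$. For $k\ge1$, let $g_k=\sum_e\mu_T(e)\,e$, summed over an orthonormal basis of $\mathcal H_k$. Coefficients from different chaoses are uncorrelated, and integrating the trace gives
$$T\,\mathbb E\,\mu(g_k^2)=\Theta_\gamma+O(1/k).$$
Put $K=\lfloor\ell/\log\ell\rfloor$ and $g=\sum_{k=1}^Kg_k$. Then
$$\mathbb E\|g\|_{-1}^2=\sum_{k\le K}\frac{\mathbb E\,\mu(g_k^2)}k\sim\Theta_\gamma\frac{\log\ell}T.$$
By (2.2) and Gaussian hypercontractivity, $\mathbb E\,\mu(g^4)\le T^{-2+o(1)}$.

Let $\bar g$ be $g$ truncated at $\pm1/\ell$ and recentred, and put $\nu=(1+\bar g)\mu$. Then $\mathbb E\,\mu((g-\bar g)^2)=o(1/T)$, and
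$$\mathbb W_2(\nu,\mu)=(1+O(1/\ell))\,\|\bar g\|_{-1}.$$
The upper bound here is (2.4). The lower bound is the argument of [Lo]: since $\mu$ is log-concave, the geodesic from $\mu$ to $\nu$ stays below $(1+2/\ell)\mu$, so $(\nu-\mu)(f)^2\le(1+2/\ell)\,\mu(|\nabla f|^2)\,\mathcal T_2(\nu,\mu)$. It remains to show that $\mathbb E\,\mathcal T_2(\mu_T,\nu)=o(T^{-1}\log\ell)$.

Let $R=C\sqrt\ell$ with $C$ large. Let $\chi$ be a smooth cut-off with $\mathbf 1_{B_R}\le\chi\le\mathbf 1_{B_{2R}}$ and $|\nabla\chi|\le1$. The measure $\tilde\mu_T=\chi\mu_T+\mu_T(1-\chi)\mu$ satisfies $\mathbb E\,\mathcal T_2(\mu_T,\tilde\mu_T)\lesssim T^{-2}$. Since $\nu\ge\mu/2$, Peyre's inequality $\mathbb W_2(\nu',\nu)\le2\|\nu'-\nu\|_{\dot H^{-1}(\nu)}$ [P] gives
$$\mathbb W_2(\tilde\mu_T,\nu)\lesssim\Big\|(\chi-1)(1+g)+(g-\bar g)+\sum_{k>K}\chi g_k\Big\|_{-1}.$$
The first two terms have mean square $O(1/T)$.

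For the last term, we claim that every $e\in\mathcal H_k$ satisfies
$$\mu(e^2\mathbf 1_{B_{2R}})\lesssim\min\{1,Rk^{-1/2}\}\,\mu(e^2).$$
Expand $e$ in the products $H_j(y)H_{k-j}(z)$ of normalized Hermite polynomials. The terms with $j\ge k/2$ remain orthogonal on the strip $\{|y|\le2R\}$, and the others on $\{|z|\le2R\}$. The claim follows from the classical bound $H_j(y)^2e^{-y^2/2}\lesssim j^{-1/2}$ for $|y|\le\sqrt j$.

We apply the claim to the components of $\nabla e$, which lie in $\mathcal H_{k-1}$. Since $k\,\mu(\chi fe)=\mu(\nabla(\chi f)\cdot\nabla e)$, we obtain $\|\chi e\|_{-1}^2\lesssim k^{-1}\min\{1,Rk^{-1/2}\}\,\mu(e^2)$. As the $g_k$ are uncorrelated,
$$\mathbb E\Big\|\sum_{k>K}\chi g_k\Big\|_{-1}^2\lesssim\frac1T\sum_{k>K}\frac{\min\{1,Rk^{-1/2}\}}k\lesssim\frac{\log\log\ell}T .$$
This completes the proof. ∎
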